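# Doubly Modulated Optical Lattice Clock at Unequal Frequencies: Interference, Topology and Dense Resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the detuning and the Rabi frequency of a clock transition are modulated at the same frequency, two Floquet channels interfere, and the lowest-order effective Hamiltonian carries a winding number. Here we treat unequal frequencies, at weak Rabi frequency but to all orders in it. Continuing the relative phase to complex values gives two exact channel amplitudes and a winding number of the full propagator. We prove that interference survives at every rational frequency ratio when both channels are open. Where the winding number is one, we obtain the asymptotic fringe. There we also prove that every irrational ratio has resonances of height at least 1/2 in every interval of detunings. Every Diophantine ratio there has uncountably many detunings at which the atom has no Floquet states and covers the Bloch sphere uniformly. The winding number is one at large ratios, and near the carrier for nearly equal frequencies and modulation depth up to 1.4.

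*Introduction.—* A second modulation gives a driven atom a new control parameter, the relative phase $\psi$. Lu *et al.* [1] modulated both the detuning and the Rabi frequency $\Omega$ of a $^{87}$Sr clock. For modulation depth $K$, the $n$th sideband has the effective Rabi frequency

$$\Omega_n=\tfrac{\Omega}{2}\left[J_{n-1}(K)e^{i(n-1)\psi}+J_{n+1}(K)e^{i(n+1)\psi}\right].\tag{1}$$

The two terms interfere, and the larger one fixes the winding number. Equation (1) holds at lowest order in $\Omega$ and for equal frequencies. Reference [1] suggested that incommensurate frequencies may produce chaos.

Later work engineered further winding numbers with periodic drives [2], but less is known exactly for general ratios. At a rational ratio, symmetry fixes the period of the phase dependence [3] without showing that it is nonzero. At irrational ratios, chaotic Rabi oscillations were reported numerically [4] and then disputed [5]. For weak analytic drives, Floquet states exist for most frequencies [6] and, at a Diophantine ratio, for almost every detuning [7]. A generic weak analytic *waveform* is nevertheless uniquely ergodic [8]. These theorems do not decide what two cosines do at the remaining detunings. Uniform coverage of Hilbert space has since been proved for Fibonacci and specially constructed drives [9], and quasiperiodic dynamics has been classified geometrically [10].

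In this manuscript we obtain three results for the cosine drive of Ref. [1]: (I) the interference fringe at rational ratios, (II) dense resonances at irrational ratios, and (III) ergodicity at Diophantine ratios. In (II) and (III) the frequencies and amplitudes are prescribed, and only the detuning varies.

We use Avila's global theory [11]. Our condition of unit winding number is the analogue of the "type I" condition of Ge, Jitomirskaya and You for Schrödinger operators [12]. As in Refs. [12,13], we assume that an interval is free of resonances and continue an invariant direction across it. The contradiction then comes from a mean-value inequality instead of Aubry duality.

*Model setup.—* Set $\hbar$ and the longitudinal modulation frequency to one, and let $\alpha>0$ be the transverse frequency. After a shift of time, the Hamiltonian of Ref. [1] is

$$H=\frac{\delta+K\cos t}{2}\sigma_z+\frac{\Omega}{2}\cos(\alpha t+x)\,\sigma_x,\tag{2}$$

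with $K,\Omega>0$ and $x=-\alpha\psi$. We also regard $H$ as a function of the two drive phases $\theta\in\mathbb T^2$, which advance with velocity $\omega=(1,\alpha)$. Brackets $\langle\cdot\rangle$ denote averages over real phases.

Let $U(t;x)$ be the propagator. Since $U(t;x+\pi)=\sigma_zU(t;x)\sigma_z$, the matrix

$$M(x)=e^{-i(x+2\pi\alpha)\sigma_z/2}\,U(2\pi;x)\,e^{ix\sigma_z/2}$$

is $\pi$-periodic. It is entire and has determinant one. Put $M_n(x)=M(x+2\pi(n-1)\alpha)\cdots M(x)$ and

$$L(\delta,\eta)=\lim_{n\to\infty}n^{-1}\langle\ln\|M_n(x+i\eta)\|\rangle .$$

This exponent is even in $\eta$, also for complex $\delta$, because $U(2\pi n;x)^T=U(2\pi n;-x-2\pi n\alpha)$.

We call $M$ *hyperbolic* on the line $\operatorname{Im}x=\eta$ if it has two continuous invariant directions there, one uniformly growing and one uniformly decaying. By standard criteria, a strictly invariant cone suffices, and so does uniform exponential growth of $\|M_n\|$. Hyperbolicity is stable under perturbations, and the directions depend holomorphically on $x$ and $\delta$.

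For a nonvanishing vector $v$ in the growing direction, write $M(x)v(x)=\mu(x)v(x+2\pi\alpha)$. The winding number is

$$W=-\frac1{2\pi i}\int_0^\pi\partial_x\ln\mu(x+i\eta)\,dx.\tag{3}$$

On such a line $L=\langle\ln|\mu|\rangle$ is harmonic in $\delta$, and $\partial_\eta L=2W$.

For irrational $\alpha$, Theorems 5 and 6 of Ref. [11] state in this normalization:

- **(A1)** $L$ is convex and piecewise affine in $\eta$, with even integer slopes.
- **(A2)** If $L$ is positive and affine near $\eta$, then $M$ is hyperbolic on that line.

*Longitudinal modulation.—* This modulation is removed exactly by $\chi=e^{i\Phi\sigma_z/2}\Psi$, where $\Psi$ is the state and $\Phi=\delta t+K\sin t$. We first take $\delta$ real and couple the atom to one complex tone $be^{-i\alpha t}\sigma_x$:

$$i\dot\chi=be^{-i\alpha t}\left(e^{i\Phi}\sigma_++e^{-i\Phi}\sigma_-\right)\chi.\tag{4}$$

Its propagator $G(t,t')$ is entire and has determinant one. In the spirit of Sibuya's Stokes multipliers [14], we sample $\chi$ at the complex times $t_j=j\pi-iY$. Let $X_j=\chi_\uparrow(t_j)$ for odd $j$ and $X_j=\chi_\downarrow(t_j)$ for even $j$. Expressing $X_{\pm1}$ through $\chi(t_0)$ and eliminating $\chi_\uparrow(t_0)$ gives

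$$d_-X_1=d_+X_{-1}+G_{\uparrow\downarrow}(t_1,t_{-1})X_0,\qquad d_\pm=G_{\uparrow\uparrow}(t_{\pm1},t_0).$$

The Dyson series are controlled by $f=\operatorname{Re}(i\Phi)$, which equals $\delta y+K\cos\tau\sinh y$ at $t=\tau-iy$. Write $f_1,f_2,\dots$ for its values at ordered integration points. The terms of $d_\pm$ contain $e^{-f_1+f_2-\cdots+f_{2l}}\le1$, because $f$ decreases from $t_0$ to $t_{\pm1}$. Hence $|d_\pm-1|\le\cosh(\pi|b|e^{-\alpha Y})-1$.

For $G_{\uparrow\downarrow}$ use the path $t_{-1}\to-\pi-iy\to\pi-iy\to t_1$, where $y\ge0$ and $K\cosh y\ge|\delta|$. Along it $f$ first increases and then decreases. Pairing neighbors on each side of the maximum gives $f_1-f_2+\cdots+f_n\le\max f$ for odd $n$. Also $\int|e^{-i\alpha t}dt|\le(2\pi+2/\alpha)e^{-\alpha y}$, so dominated convergence applies as $Y\to\infty$.

The relation for $X_2$ follows by shifting $t$ by $\pi$. This exchanges the spins and reverses $\delta$, up to phase factors. With errors in the coefficients that vanish as $Y\to\infty$, uniformly for bounded $b$, we obtain

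$$X_1=X_{-1}+s_+(b)X_0,\qquad X_2=X_0+s_-(b)X_1.\tag{5}$$

Here $s_\pm=\sum_{n\ \mathrm{odd}}s_{\pm,n}b^n$. Schläfli's integral for the Bessel function, and the choice $e^y=2n\alpha/K$, give

$$|s_{\pm,1}|=2\pi|J_{\alpha\mp\delta}(K)|,\qquad |s_{\pm,n}|\le\frac{(2\pi+2/\alpha)^n}{n!}\Big(\frac{eK}{2n\alpha}\Big)^{n\alpha}\Big(\frac{2n\alpha}{K}\Big)^{|\delta|}.\tag{6}$$

The bound holds once $n\alpha\ge\max(|\delta|,K/2)$. Thus $s_\pm$ are entire, of order at most $1/(1+\alpha)$. At $\alpha=1$ and integer $\delta$, their linear terms are the two channels of Eq. (1). We say that *both channels are open* if $J_{\alpha-\delta}(K)J_{\alpha+\delta}(K)\ne0$.

*Transverse modulation.—* The physical coupling consists of two tones,

$$\tfrac\Omega2\cos(\alpha t+x)=be^{-i\alpha t}+\frac{\Omega^2}{16b}e^{i\alpha t},\qquad b=\tfrac\Omega4e^{-ix}.$$

A fixed circle $|b|=R$ is the line $\eta_*=\ln(4R/\Omega)$. On it, the second tone changes $U(2\pi;x)$ only by $O(\Omega^2)$. Following the idea of Sorets and Spencer [15], we look for a circle on which the coefficients in Eq. (5) are large:

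$$m_+m_->4,\qquad m_\pm=\min_{|b|=R}|s_\pm(b)|.\tag{7}$$

Such a circle exists whenever both channels are open. Hadamard's theorem gives $s_\pm=s_{\pm,1}b\prod_j(1-b^2/\zeta_{\pm,j})$. Hence $m_+m_-$ is at least the modulus, at $w=R^2$, of

$$s_{+,1}s_{-,1}\,w\prod_{\pm,j}\left(1-w/|\zeta_{\pm,j}|\right).$$

This entire function is nonconstant and of order less than 1/2, so it is unbounded on every ray [16].

Suppose now that $|X_{-1}|\le m_+|X_0|/2$. Equations (5) and (7) give

$$|X_1|\ge\tfrac{m_+}2|X_0|,\qquad |X_2|\ge\tfrac{m_-}2|X_1|.$$

The pair $(X_0,X_{-1})$ determines the solution, and one period maps it to $(e^{i\pi\delta}X_2,e^{-i\pi\delta}X_1)$. The cone is therefore mapped strictly into itself, with growth at least $m_+m_-/4$. On the growing direction,

$$\Big|\frac{X_1}{s_+X_0}-1\Big|,\ \Big|\frac{X_2}{s_-X_1}-1\Big|\le\kappa\equiv\frac2{m_+m_-}<\frac12.\tag{8}$$

So $2W$ is the number of zeros of $s_+s_-$ in $|b|<R$, and $W\ge1$.

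The strict cone condition survives a large finite $Y$, a small $\Omega$, and small changes of the parameters, including complex changes of $\delta$. We thus obtain a neighborhood of $(\alpha,K,\delta)$ and an $\Omega_0>0$ such that $M$ is hyperbolic at $\eta_*$ for $0<\Omega<\Omega_0$. The growth rate is bounded above and away from zero, uniformly in $\Omega$. We call such a neighborhood a *window*, and assume $\Omega<\Omega_0$ from now on.

Supplement A proves that there are windows with $W=1$ around the following points:

- **(a)** any $K>0$ and real $\delta$, for all sufficiently large $\alpha$;
- **(b)** $\alpha=1$, $\delta=0$ and $0<K\le1.4$.

Case (b) includes the depth $K=1.38$ at which interference was observed in Ref. [1]. In a window with $W=1$ we define

$$h(\delta)=\eta_*-\tfrac12\left[L(\delta,\eta_*)-L(\delta,0)\right].\tag{9}$$

For real $\delta$, unitarity gives $L(\delta,0)=0$, so $h=\ln(1/\Omega)+O(1)$. We take $\Omega_0$ small enough that $h>0$.

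*Double modulation and interference.—* Let $2\alpha=p/q$ in lowest terms. The quasienergies $\pm E$ are determined by

$$D(x)=\operatorname{tr}M_q(x)=\operatorname{tr}\left[(-i\sigma_z)^pU(2\pi q;x)\right]=2\cos(2\pi qE).$$

Interference means that $D$ depends on $x$.

**(I)** *In every window there is a constant $C$, independent of $p$, $q$ and $\Omega$, such that for real phases*

$$\Omega^{Cq}\le\max D-\min D\le(C\Omega)^{2q}.\tag{10}$$

*If $W=1$, then for fixed $K,\delta,\Omega$ there is a $c>0$ such that, as $q\to\infty$ and locally uniformly in $\alpha$,*

$$D(x)=\langle D\rangle+2e^{-2qh}\left[\cos(2qx+\phi)+O(e^{-cq})\right],\tag{11}$$

*where $\phi$ does not depend on $x$.*

To prove this, note that $D$ has the periods $\pi$ and $2\pi\alpha$, by cyclicity of the trace. It therefore has period $\pi/q$. For $|\eta|\le\eta_*+1$ the Hamiltonian is bounded uniformly in $\Omega$, so $|D|\le e^{O(q)}$. Cauchy's estimate for the harmonics gives the upper bound in Eq. (10).

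On the line $\eta_*$, write $D=\lambda+\lambda^{-1}$, where $|\lambda|\ge\Lambda^q$ for a constant $\Lambda>1$. With $D(0)=2\cos\vartheta$ and $\vartheta$ real,

$$|D-D(0)|=\frac{|\lambda-e^{i\vartheta}||\lambda-e^{-i\vartheta}|}{|\lambda|}\ge\frac{(\Lambda-1)^2}{\Lambda}.$$

By the three-lines theorem, $\ln\max_x|D(x+i\eta)-D(0)|$ is convex in $\eta$. It is bounded below at $\eta_*$ and is at most $O(q)$ at $\eta_*+1$. At $\eta=0$ it is thus at least $-O(q\eta_*)$, which is the lower bound. The harmonics are entire in $\Omega$, so even at strong driving a given fringe can vanish only at isolated values of $\Omega$.

If $W=1$, then $\mu=e^{-2ix+g(x)}$, with $g$ periodic, bounded and holomorphic in a strip around $\eta_*$. Its mean $\bar g$ has real part $-2h$ by Eq. (9). Summing over an orbit keeps only every $q$th harmonic of $g$, so on the line $\eta_*$

$$\lambda=\prod_{j=0}^{q-1}\mu(x+2\pi j\alpha)=\pm e^{q\bar g}e^{-2iqx}\left[1+O(e^{-cq})\right].$$

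The same expression holds for $D=\lambda(1+\lambda^{-2})$. The coefficient of $e^{-2iqkx}$ in $D$ therefore has modulus $e^{-2qh}[1+O(e^{-cq})]$ for $k=1$. For $k\ge2$ it is $e^{-2qh}O(e^{-cq-2q(k-1)\eta_*})$. Since $D$ is real for real $x$, Eq. (11) follows.

Equation (11) is an analogue of the Chambers relation for Harper's equation [17]. When Eq. (7) holds with $W=1$, Jensen's formula and Eq. (8) give, in the limit $\Omega\to0$,

$$(1-\kappa)^2\le\frac{e^{-2h}}{(\pi\Omega/2)^2\,|J_{\alpha-\delta}(K)J_{\alpha+\delta}(K)|}\le(1+\kappa)^2.\tag{12}$$

In case (a), $\kappa\to0$ as $\alpha\to\infty$. For comparison, Eq. (1) predicts $D=\pm2\cos(\pi|\Omega_n|)$. At order $\Omega^2$ this oscillates with amplitude $2(\pi\Omega/2)^2|J_{n-1}J_{n+1}|$. At a general rational ratio, the Bessel orders become fractional and their product is raised to the power $q$.

*Double modulation and topology.—* Fix $\alpha$, $K$ and $\Omega$, and let $I$ be an open interval of detunings in a window with $W=1$. Let $P_e(t)$ be the excitation probability of an atom prepared in the ground state.

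**(II)** *For every irrational $\alpha$ and any initial phases, the detunings with $\sup_{t\ge0}P_e(t)\ge1/2$ form a dense $G_\delta$ subset of $I$.*

**(III)** *Let $\alpha$ be Diophantine: $|k\cdot\omega|\ge c|k|^{-\tau}$ for some $c,\tau>0$ and all $k\in\mathbb Z^2\setminus\{0\}$. Then every subinterval of $I$ of length $C(\alpha,K)\,\Omega$ contains uncountably many detunings at which the flow of $(\theta,U)$ on $\mathbb T^2\times SU(2)$ is uniquely ergodic.*

At the detunings in (III), every initial state becomes equidistributed in time over the Bloch sphere. There are no Floquet states, since one would define a nonconstant invariant function.

Both results rest on the following obstruction.

**Lemma.** *Let $\alpha$ be irrational, and consider a disc centered at $\delta_0\in I$. Suppose that $M$ is hyperbolic at $\eta=0$ for all nonreal $\delta$ in the disc. On each half-disc, let $\Pi(x,\delta)$ project onto one invariant direction along the other. Then $\Pi$ cannot extend to a bounded function that is holomorphic on the whole disc for almost every $x$.*

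*Proof.* Assume that it does, and shrink the disc so that it lies in the window. The function $L$ is even and convex in $\eta$, with slope 2 at $\eta_*$. By (A1), its only possible slopes on $[0,\eta_*]$ are 0 and 2. Hence

$$L(\delta,\eta)=L(\delta,0)+2\max\{0,|\eta|-h(\delta)\},\qquad|\eta|\le\eta_*.\tag{13}$$

For nonreal $\delta$ we have $L(\delta,0)>0$. By (A2), $\Pi$ is then holomorphic in $|\operatorname{Im}x|<h(\delta)$, so its Fourier coefficients obey

$$\limsup_{|k|\to\infty}|k|^{-1}\ln\|\Pi_k(\delta)\|\le-h(\delta).$$

Each $\ln\|\Pi_k\|$ is subharmonic on the disc, with an upper bound independent of $k$. By the mean-value inequality and Fatou's lemma, the same upper limit at $\delta_0$ is at most $-\bar h$. Here $\bar h$ is the average of $h$ over a circle around $\delta_0$.

In Eq. (9), $L(\delta,\eta_*)$ is harmonic. The term $L(\delta,0)$ vanishes at $\delta_0$ and is positive off the real axis. Therefore $\bar h>h(\delta_0)$.

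Thus $\Pi(\cdot,\delta_0)$ extends to an invariant holomorphic projector on $|\eta|<\bar h$. Line bundles over an annulus are trivial, so its range has a nonvanishing holomorphic section. The multiplier $\mu$ of this section has no zeros, and $\langle\ln|\mu|\rangle$ is therefore affine in $\eta$. Now $L=|\langle\ln|\mu|\rangle|$ vanishes for $|\eta|<h(\delta_0)$, so it vanishes for all $|\eta|<\bar h$. This contradicts Eq. (13). ∎

We now prove (II). The sets $\{\delta:\sup_tP_e>1/2-c\}$ are open, so by Baire's theorem it suffices to show that each is dense. Suppose that one misses an open interval $J\subset I$.

For $\delta\in J$, the reversed Bloch vector $\vec n$ then obeys $n_z\ge2c$ for all $t\ge0$. The limit set of this trajectory is invariant and projects onto $\mathbb T^2$. So above every $\theta$ there is a unit Bloch trajectory with $n_z\ge2c$ for all real $t$.

Let $\Psi$ solve the Schrödinger equation at detuning $\delta+i\xi$, and put $Q=\Psi^\dagger(\vec n\cdot\vec\sigma)\Psi$. Direct differentiation gives

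$$\dot Q=\xi\,n_z|\Psi|^2.$$

Since $|Q|\le|\Psi|^2$, the propagator has norm at least $e^{c|\xi|t}$. It is hyperbolic for $\xi\ne0$.

Take the growing direction for $\xi>0$ and the decaying one for $\xi<0$. Write it as $(1,w)^T$, with Bloch vector $\vec S$. Along this solution $Q$ is monotone and tends to zero where $\Psi$ does, so $Q>0$. Hence $\vec S\cdot\vec n>0$, and $|w|$ is bounded by a constant depending only on $c$. Moreover $|\Psi(t)|^2\ge Q(0)e^{2c\xi t}$ for $\xi t\ge0$, while $\partial_t\ln|\Psi|^2=\xi S_z$. Thus $\langle S_z\rangle\ge2c$.

The function $w$ is bounded and holomorphic above and below $J$. For almost every $\delta\in J$ it has boundary values from both sides, for almost every $\theta$. They define unit fields $\vec S^\pm(\theta)$, invariant under the real dynamics. For any bounded invariant field $\vec v$,

$$\partial_t(\vec v\cdot\vec S)=\xi\left[v_z-S_z\,\vec v\cdot\vec S\right].$$

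Average over $\theta$, take $\vec v=\vec S^\mp$, and let $\xi\to0^\pm$. This gives $\langle S_z^\mp\rangle=a\langle S_z^\pm\rangle$, where $a=\vec S^+\cdot\vec S^-$ is invariant and hence constant. Both averages are positive, so $a=1$ and the boundary values agree.

By Morera's theorem, $w$ extends across $J$ for almost every $\theta$. This property is preserved along the flow, so it also holds for almost every $x$ on the section $\theta_1=0$. Put $w^*(\delta)=\overline{w(\bar\delta)}$. The second invariant direction is $(-w^*,1)^T$, so the projector is

$$\Pi=\frac1{1+ww^*}\begin{pmatrix}1\\ w\end{pmatrix}\begin{pmatrix}1&w^*\end{pmatrix}.$$

The denominator is at least one on $J$. By Cauchy's estimate, it stays away from zero on a small disc, uniformly in $\theta$. After conjugation by $e^{ix\sigma_z/2}$, this contradicts the Lemma and proves (II).

Supplement B proves (III). There the Lemma forces avoided crossings of arbitrarily high order, and each of them tilts the Floquet axis by a finite angle.

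*Conclusion and outlook.—* The two Floquet channels of Ref. [1] are the linear terms of two entire functions. These functions keep the interference alive at every rational ratio and determine a winding number of the exact dynamics. When it equals one, incommensurate driving produces dense resonances. At Diophantine ratios it also produces the chaos anticipated in Ref. [1], in the precise sense of unique ergodicity.

We established $W=1$ only in cases (a) and (b), and we have not computed $\Omega_0$ or the size of the windows. For small $\Omega$ the ergodic detunings have measure zero [7], and we have not shown that they are dense throughout $I$. Results (II) and (III) concern unlimited interrogation times, so the fringe at moderate $q$ is the natural experimental target.

## Supplemental Material

### A. Windows with unit winding number

*Case (a).* Take $R=(4\alpha/eK)^\alpha$. For large $\alpha$, $|J_{\alpha\mp\delta}(K)|=(eK/2\alpha)^\alpha\alpha^{O(1)}$, so $|s_{\pm,1}|R=2^\alpha\alpha^{O(1)}\to\infty$. By Eq. (6), the remaining terms total at most

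$$\sum_{n\ge3}\frac{(2\pi+2/\alpha)^n}{n!}\Big(\frac2n\Big)^{n\alpha}\Big(\frac{2n\alpha}K\Big)^{|\delta|}\to0.$$

Thus Eq. (7) holds and $\kappa\to0$. By Rouché's theorem, each $s_\pm$ has exactly one zero in the disc. Hence $W=1$.

*Case (b).* At $\alpha=1$ and $\delta=0$, the one-tone Hamiltonian is

$$\tfrac K4\sigma_ze^{it}+\left(\tfrac K4\sigma_z+b\sigma_x\right)e^{-it}.$$

Insert $\Psi=e^{-iEt}\sum_n\Psi_ne^{int}$ with $\sigma_y\Psi_n=(-1)^n\Psi_n$. This gives a scalar chain with site energies $n$. The product of the two hoppings on the bond $(n,n+1)$ is

$$\beta_n=K^2/16-(-1)^n\,iKb/4.$$

Call it $u$ for even $n$ and $v$ for odd $n$. The Hill determinant [18] is an absolutely convergent sum over sets of disjoint bonds,

$$\Delta(E)=\sum\prod\frac{-\beta_n}{(n-E)(n+1-E)}.$$

It has period 2, has at most simple poles at the integers, and tends to one as $\operatorname{Im}E\to\pm\infty$. Hence $\Delta=1+\pi r/\sin\pi E$, where $r$ is its residue at zero. Its zeros are quasienergies, so

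$$\operatorname{tr}U(2\pi)=2-4\pi^2r^2.$$

Only terms containing the bond $(0,1)$ or $(-1,0)$ contribute to the residue. Thus $r=uT(u,v)-vT(v,u)$, where $T$ is the same sum at $E=0$ on the sites $n\ge2$ and $n\le-1$. Since $\sum_{n\ge l}1/[n(n+1)]=1/l$, we have $T=1-u-v/2+\cdots$.

Choose $R=3/(2K)$. For $K\le1.4$,

$$|u-v|=3/4,\qquad 0<u+v\le0.245,\qquad |u|,|v|\le1/2.$$

The absolute sum on the sites $n\ge l$ is bounded, order by order, by

$$\Sigma_l=\sum_{j\ge0}\frac{(l-1)!}{2^j\,j!\,(l+j-1)!}.$$

Indeed, this series solves $\Sigma_l=\Sigma_{l+1}+\Sigma_{l+2}/[2l(l+1)]$ and tends to one as $l\to\infty$. We have $\Sigma_1<1.5661$ and $\Sigma_2<1.2718$. Subtracting the orders zero and one gives

$$|r-(u-v)(1-u-v)|\le\Sigma_1\Sigma_2-\tfrac74<0.242.$$

The main term has modulus above 0.566. So $|r|>0.324>1/\pi$, and $r$ winds once with $b$. The trace therefore has modulus above 2 and winds twice, as does the larger eigenvalue. At $\alpha=1$ the phase $x$ is not shifted between periods, so this proves hyperbolicity with $W=1$. Stability under perturbations gives the window.

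### B. Proof of (III)

The construction by successive resonances follows Eliasson [8], who could adjust the waveform to open them. Here the Lemma opens them. The idea that vanishing obstructions force convergence goes back to Rüssmann [19].

*Charts.* A *frame* $B$ is a holomorphic $SL(2,\mathbb C)$ function that is unitary for real arguments and periodic in $\theta$ up to sign. It transforms $H$ into $B^{-1}HB-iB^{-1}\partial_\omega B$, where $\partial_\omega=\omega\cdot\nabla_\theta$.

A *chart* of width $\rho\le1$ and error $\epsilon$ consists of a frame and a univalent parametrization $\delta(z)$ that maps real $z$ into $I$. On $|\operatorname{Im}\theta_{1,2}|<\rho$ and $|z|<1+\rho$, they must give

$$H=\tfrac12\nu\sigma_z+F,\qquad\nu=\nu_0+\gamma z,\qquad\|F\|\le\gamma\epsilon,$$

with $\nu_0$ real and $0<\gamma\le1$. Put $N=(4/\rho)\ln(1/\epsilon)$. We also require $N\ge100$ and $\epsilon\le N^{-m}$. Below, $\mathcal P$ denotes factors $N^{O(1)}$ whose exponents depend only on $\alpha$. We fix $m$ so large that all of them are below $\epsilon^{-1/100}$.

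The frame $e^{-iK\sin\theta_1\,\sigma_z/2}$ gives $H=\delta\sigma_z/2+O(\Omega)$. Hence every subinterval of length $C\Omega$ contains a chart.

*Averaging.* If $\partial_\omega Z+i[\nu\sigma_z/2,Z]=F_1$ and $Z$ is small, the frame $e^{-iZ}$ removes the part $F_1$ of $F$. It creates an error $O(\|Z\|(\|F\|+\|F_1\|))$. The divisor for $e^{ik\cdot\theta}\sigma_z$ is $k\cdot\omega$. For $e^{ik\cdot\theta}\sigma_+$ it is

$$\nu+k\cdot\omega\equiv\gamma(z-z_k).$$

The $\sigma_-$ terms follow by conjugation.

Let $f_k(z)$ and $g_k(z)$ be the Fourier coefficients of the $\sigma_z$ and $\sigma_+$ parts of $F$. They are at most $\gamma\epsilon e^{-|k|\rho}$, with $|k|=|k_1|+|k_2|$. Set $c_k=g_k(z_k)$ if $|z_k|\le1+3\rho/4$, and $c_k=0$ otherwise. By the maximum principle, $(g_k-c_k)/[\gamma(z-z_k)]$ is $O(\epsilon e^{-|k|\rho}/\rho)$ on $|z|<1+5\rho/8$.

For $|k|\le N$, remove $g_k-c_k$ and all $f_k$ with $k\ne0$. On the strip of width $\rho/2$ we have $\|Z\|\le\mathcal P\epsilon$, and the modes $|k|>N$ total at most $\mathcal P\gamma\epsilon^2$. Absorb $f_0$ by taking $z+2f_0(z)/\gamma$ as the new coordinate. On the domain of width $\rho/2$ this gives

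$$H=\tfrac12\nu\sigma_z+\sum_{|k|\le N}\left(c_ke^{ik\cdot\theta}\sigma_++\bar c_ke^{-ik\cdot\theta}\sigma_-\right)+O(\mathcal P\gamma\epsilon^2).\tag{14}$$

Wherever $|z-z_k|\ge1/\mathcal P$, the $k$th term can also be removed, with the same bounds on $Z$ and on the error.

*Regular detunings.* Put $r=N^{-4}$. The functions $j\nu+k\cdot\omega$, with $1\le j\le N$ and $|k|\le N$, have at most $3N^3$ zeros. Choose $z_*\in[-1/2,1/2]$ at distance at least $4r$ from all of them. Remove the whole sum in Eq. (14) on $|z-z_*|<2r$, and set $z=z_*+rz'$. This gives a chart with width $\rho/4$, error $\epsilon^{3/2}$ and slope $r\gamma$. It satisfies our requirements because $N$ is only multiplied by 6.

Iterating gives nested charts that shrink to a real detuning, which we call *regular*. The frames converge uniformly for real $\theta$, with total change $O(\sqrt\epsilon)$. In the limit,

$$U(t;\theta)=B(\theta+\omega t)\,e^{-i\nu t\sigma_z/2}\,B(\theta)^{-1},\tag{15}$$

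and $j\nu+k\cdot\omega\ne0$ for all $j\ge1$ and all $k$.

*An open resonance.* Start from a late chart of this sequence, for which $\epsilon\le N^{-10m}$. Suppose that $|c_k|\le\gamma\epsilon^{7/4}$ whenever $|z_k|\le1+3\rho/8$. Interpolating with $|c_k|\le\gamma\epsilon e^{-|k|\rho}$ gives

$$|c_k|\le\gamma\epsilon^{25/16}e^{-|k|\rho/4}.$$

The other terms of Eq. (14) can be removed on $|z|<1+\rho/4$. We get a chart of width $\rho/4$ and error $\epsilon^{3/2}$, now *without rescaling* $z$.

If this could be repeated forever, the frames and $\nu$ would converge uniformly on a complex disc of detunings. Equation (15) would hold with $B$ and $\nu$ holomorphic in $\delta$ and $d\nu/d\delta\ne0$. At nearby nonreal $\delta$ we would have $\operatorname{Im}\nu\ne0$, and hence hyperbolicity. The projector $B\frac{1+\sigma_z}2B^{-1}$ would contradict the Lemma.

So at some step $c\equiv|c_k|>\gamma\epsilon^{7/4}$ for a $k$ with $|z_k|\le1+3\rho/8$. By the Diophantine condition, all other $z_l$ in Eq. (14) are at least $1/\mathcal P$ away from $z_k$. Remove their terms on $|z-z_k|<4\epsilon$, and apply the frame $e^{i(k\cdot\theta+\arg c_k)\sigma_z/2}$. On $|\operatorname{Im}\theta_{1,2}|<1/N$ we obtain

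$$H=\tfrac12d\,\sigma_z+c\,\sigma_x+O(\mathcal P\gamma\epsilon^2),\qquad d=\gamma(z-z_k).$$

Parametrize $\sqrt{d^2+4c^2}=c(3+z'/4)$ with $|z'|<2$, taking $d>0$ for real $z'$. Then $|d|<3c\le3\gamma\epsilon$. Diagonalize by $e^{-i\beta\sigma_y/2}$, where $\tan\beta=2c/d$. This rotation is bounded on the disc, and $4/7\le\sin\beta\le4/5$ for real $z'$.

The result has slope $c/4$, width $1/N$ and error $\mathcal P\epsilon^{1/4}\le\epsilon^{1/5}$. It is a chart, because its new value of $N$ is at most $N^2$. It therefore contains a regular detuning $\delta'$.

Now start from later and later charts around a regular $\delta$. Then $\delta'\to\delta$. Also $\nu(\delta)+k\cdot\omega\to0$, which forces $|k|\to\infty$. Uniformly in real $\theta$, the limiting frames satisfy

$$B'=B\,e^{i(k\cdot\theta+\arg c_k)\sigma_z/2}\,e^{-i\beta\sigma_y/2}+o(1).\tag{16}$$

*Ergodicity.* Let $\mathcal D$ be the representation of spin $\ell>0$, and let $\varphi\in L^2(\mathbb T^2;\mathbb C^{2\ell+1})$. Let $A_\varphi(\delta)$ be the norm of its projection onto the invariant fields, defined by $v(\theta+\omega t)=\mathcal D(U(t;\theta))v(\theta)$. By von Neumann's ergodic theorem, $A_\varphi$ is the infimum of the norms of the finite-time averages of $\varphi$. It is therefore upper semicontinuous in $\delta$.

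At a regular detuning, Eq. (15) and $j\nu+k\cdot\omega\ne0$ show that only the weight-zero vector $e_0$ gives an invariant field. Thus $A_\varphi=0$ for half-integer $\ell$, and $A_\varphi=|\langle\varphi^\dagger\mathcal D(B)e_0\rangle|$ for integer $\ell$. Insert Eq. (16). The terms of nonzero weight tend to zero by the Riemann–Lebesgue lemma, leaving

$$A_\varphi(\delta')=|P_\ell(\cos\beta)|\,A_\varphi(\delta)+o(1),$$

where $P_\ell$ is the Legendre polynomial. On our range of $\beta$, its modulus is bounded away from one. Repeating the argument gives regular detunings arbitrarily close to $\delta$ with arbitrarily small $A_\varphi$.

Let $\mathcal X$ be the closure in $I$ of the regular detunings. Each set $\{A_\varphi<1/n\}$ is open and dense in $\mathcal X$. Intersect over $n$, $\ell$ and a countable dense family of $\varphi$. On the resulting dense $G_\delta$ subset there are no invariant fields, so the flow is ergodic by the Peter–Weyl theorem.

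Regular detunings are dense in $\mathcal X$ and are not ergodic, so $\mathcal X$ has no isolated points. The ergodic detunings are therefore uncountable in every chart.

Unique ergodicity follows by Furstenberg's argument [20]. Right translations of $SU(2)$ commute with the flow, and averaging any invariant measure over them gives Haar measure. An ergodic measure is extremal, so the invariant measure is itself Haar measure. ∎

## References

[1] X.-T. Lu, T. Wang, T. Li, C.-H. Zhou, M.-J. Yin, Y.-B. Wang, X.-F. Zhang, and H. Chang, Phys. Rev. Lett. **127**, 033601 (2021), arXiv:2009.11671.

[2] K. Shi, X. Zhang, and W. Zhang, arXiv:2401.01250; P. Zhao *et al.*, arXiv:2603.01760.

[3] M. L. Olivera-Atencio, L. Lamata, S. Kohler, and J. Casado-Pascual, arXiv:2201.08665; see also F. Forster *et al.*, arXiv:1510.01976.

[4] Y. Pomeau, B. Dorizzi, and B. Grammaticos, Phys. Rev. Lett. **56**, 681 (1986).

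[5] R. Badii and P. F. Meier, Phys. Rev. Lett. **58**, 1045 (1987).

[6] P. M. Blekher, H. R. Jauslin, and J. L. Lebowitz, J. Stat. Phys. **68**, 271 (1992).

[7] R. Krikorian, Ann. Sci. Éc. Norm. Supér. **32**, 187 (1999).

[8] L. H. Eliasson, Ergodic Theory Dynam. Systems **22**, 1429 (2002); see also N. Karaliolios, arXiv:1407.4763.

[9] S. Pilatowsky-Cameo, C. B. Dag, W. W. Ho, and S. Choi, Phys. Rev. Lett. **131**, 250401 (2023); S. Pilatowsky-Cameo, I. Marvian, S. Choi, and W. W. Ho, arXiv:2402.06720.

[10] P. J. D. Crowley, I. Martin, and A. Chandran, Phys. Rev. B **99**, 064306 (2019); C. Ye and M. Bukov, arXiv:2611.16683.

[11] A. Avila, Acta Math. **215**, 1 (2015). Theorem numbers follow arXiv:0905.3902.

[12] L. Ge, S. Jitomirskaya, and J. You, arXiv:2308.09321 and arXiv:2609.15812. For an approach without duality to supercritical Schrödinger operators, see R. Han, W. Schlag, and F. Yang, arXiv:2611.31904.

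[13] A. Avila and S. Jitomirskaya, Ann. of Math. **170**, 303 (2009). The continuation step there rests on Kotani theory.

[14] Y. Sibuya, *Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient* (North-Holland, 1975).

[15] E. Sorets and T. Spencer, Commun. Math. Phys. **142**, 543 (1991).

[16] R. P. Boas, *Entire Functions* (Academic Press, 1954), Chaps. 2 and 3.

[17] W. G. Chambers, Phys. Rev. **140**, A135 (1965).

[18] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed. (Cambridge University Press, 1927), Chap. 19.

[19] H. Rüssmann, Math. Ann. **169**, 55 (1967).

[20] H. Furstenberg, Amer. J. Math. **83**, 573 (1961).
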